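\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Grid}{\operatorname{Grid}}
\newcommand{\C}{\mathcal{C}}

\title{Grid paths and a Catalan dichotomy for restricted permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the finitely based permutation classes all of whose subclasses have rational generating functions: they are the partially well-ordered classes that contain none of $\Av(132)$, $\Av(213)$, $\Av(231)$, $\Av(312)$. The proof rests on a dichotomy that holds for every permutation class. Either the class has bounded path-width, or it contains one of these four classes or the grid classes of arbitrarily long paths.
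\end{abstract}

\section{Introduction}

A permutation $\pi$ \emph{contains} a permutation $\sigma$ if some subsequence of $\pi$ is ordered in the same way as $\sigma$. A \emph{permutation class} is a set of permutations closed downwards under containment. The minimal permutations outside a class $\C$ form its \emph{basis} $B$, and we write $\C=\Av(B)$. The class is \emph{partially well-ordered (pwo)} if it has no infinite antichain. Its generating function is $\sum_{\pi\in\C}x^{|\pi|}$.

Huczynska and Vatter~\cite{hv} described the classes that are eventually counted by polynomials, and asked next which classes have rational generating functions. Rationality by itself forces no structure, because every class other than the class of all permutations lies inside a rational one~\cite{abv}. Polynomial enumeration, however, passes to subclasses. The corresponding notion for rationality is due to Albert, Atkinson, and Vatter~\cite{aav}, who call a class \emph{strongly rational} if it and all of its subclasses have rational generating functions. They observed two obstructions.
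\begin{enumerate}
\item[(i)] A class with an infinite antichain has subclasses with uncountably many different generating functions.
\item[(ii)] The classes $\Av(132)$, $\Av(213)$, $\Av(231)$, and $\Av(312)$ are counted by the Catalan numbers, whose generating function is not rational.
\end{enumerate}
We call the four classes in (ii) the \emph{Catalan classes}, and say that a class is \emph{Catalan-free} if it contains none of them. Our main result is that for finitely based classes there is no other obstruction.

\begin{theorem}\label{main}
A finitely based permutation class is strongly rational if and only if it is pwo and Catalan-free.
\end{theorem}

\noindent{\bf Grid classes and width.} Let $M$ be a matrix with entries $0$ and $\pm1$. An \emph{$M$-gridded} permutation is one whose plot has been cut into cells, one for each entry of $M$, so that the cell is increasing, decreasing, or empty according as the entry is $1$, $-1$, or $0$. The permutations that can be cut in this way form the class $\Grid(M)$. The graph $G(M)$ has the columns and rows of $M$ as vertices and the nonzero entries as edges. Murphy and Vatter~\cite{mv} proved that $\Grid(M)$ is pwo if and only if $G(M)$ is a forest. Following Jel\'inek, Opler, and Pek\'arek~\cite{jop}, we say that $\C$ \emph{has long paths} if it contains classes $\Grid(M)$ in which $G(M)$ is an arbitrarily long path.

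The \emph{adjacency graph} of a permutation~\cite{ar} joins two points whenever they are consecutive in position or in value. The \emph{path-width} of the permutation is that of this graph. We prove Theorem~\ref{main} by way of the following result, which does not assume partial well-order.

\begin{theorem}\label{dichotomy}
The following are equivalent for every permutation class $\C$:
\begin{enumerate}
\item[(a)] $\C$ is Catalan-free and does not have long paths;
\item[(b)] $\C$ has bounded path-width.
\end{enumerate}
If $\C$ is finitely based, they are also equivalent to:
\begin{enumerate}
\item[(c)] every subset of $\C$ definable in monadic second-order (MSO) logic\footnote{A permutation is regarded as a set of points with two linear orders, and formulas may quantify over points and sets of points.} has a rational generating function.
\end{enumerate}
\end{theorem}

The subsets in (c) include $\C$ itself, its finitely based subclasses, and its simple permutations.

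\bigskip\noindent{\bf Earlier work.} Theorem~\ref{main} was proved for subclasses of the separable permutations in~\cite{aav}. Albert, Atkinson, Bouvel, Ru\v{s}kuc, and Vatter~\cite{aabrv} showed that geometric grid classes are strongly rational, confirming a conjecture from~\cite{hv}. This was extended to their inflations in~\cite{arv}, and Braunfeld~\cite{braunfeld} has studied them using MSO logic. Albert, Brignall, Ru\v{s}kuc, and Vatter~\cite{abrv} proved rationality for the proper subclasses of $\Av(321)$ that are finitely based or pwo. Brignall and Opler~\cite{bo} have announced it for finitely based classes of growth rate below $2.618$. Each of these results assumes a particular ambient class or a small growth rate, whereas ours assume neither.

Brignall and Vatter~\cite{bv} asked whether every finitely based pwo class has an algebraic generating function. Theorem~\ref{main} gives a positive answer in the Catalan-free case. For graphs, Duron, M\"ahlmann, and Toru\'nczyk~\cite{dmt} have shown that hereditary classes which are well-quasi-ordered with two labels have bounded clique-width. We have no labels at our disposal, and use the finite basis instead.

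\section{Limits of permutations}

\subsection{Gaps}

Each point of a permutation has two \emph{coordinates}, one on each axis. We regard the two axes as disjoint, and an \emph{interval} is a set of consecutive coordinates on one axis.

Take an ultraproduct, over a nonprincipal ultrafilter, of members $\pi_1,\pi_2,\dots$ of $\C$. A countable elementary substructure $\Pi$ of it is called a \emph{limit} of $\C$. We may require $\Pi$ to contain any countable set of points that we choose. By \L o\'s's theorem, a first-order statement about points of $\Pi$ holds if and only if it holds for their representatives in almost all $\pi_n$. In particular:
\begin{itemize}
\item every finite set of points of $\Pi$ forms a member of $\C$;
\item each axis has two ends, and every other coordinate has two immediate neighbours;
\item every nonempty definable set of coordinates on an axis has a least and a greatest element.
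\end{itemize}

A \emph{gap} is a division of an axis into nonempty lower and upper parts such that the lower part has no greatest element. Adding the gaps to the two axes gives a compact metrisable space in which the coordinates are isolated. An interval of $\Pi$ always has coordinates as its ends, and includes the gaps between them. There are countably many intervals, they are both open and closed, and they form a base for the topology. A \emph{rectangle} is a product of two intervals on different axes.

Every accumulation point of $\Pi$ in the product of the axes is a pair of gaps. These pairs are the edges of a bipartite graph $\Gamma$ on the gaps, and every gap lies on an edge. We identify a subgraph with its set of edges and call it \emph{closed} if this set is closed. Thus $\Gamma$ is closed, and compactness gives the following.
\begin{enumerate}
\item[$(*)$] Let $\Lambda$ be a closed subgraph, and let $U$ be a union of intervals containing the neighbours in $\Lambda$ of a gap $z$. Every edge of $\Lambda$ with one end sufficiently near $z$ has its other end in $U$. If $\Lambda=\Gamma$, the same holds for the points of $\Pi$.
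\end{enumerate}

\begin{proposition}\label{draw}
Let $\Pi$ be a limit of $\C$.
\begin{enumerate}
\item[(a)] Every edge $zz'$ of $\Gamma$ is a limit of points lying on any prescribed side of $z$.
\item[(b)] Every finite path in $\Gamma$ is $G(M)$ for a matrix $M$, with columns and rows ordered as on the axes, such that every $M$-gridded permutation can be drawn in $\Pi$. The points can be chosen one at a time, each as near its edge as we please. In particular, $\Grid(M)\subseteq\C$.
\item[(c)] If $\C$ omits a permutation of length $k$, every gap has degree less than $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The points in a rectangle around $zz'$ form a definable set. If they all lay on one side of $z$, one of them would be nearest to $z$, and a smaller rectangle would be empty. This proves (a).

For (b), let the path be $z_0z_1\cdots z_n$ and choose a side of $z_0$. Points converge to $z_0z_1$ from this side, and we may assume that they all lie on one side of $z_1$. Use that side for $z_1z_2$, and continue. Direct every column and row towards its gap from the chosen side. Give each edge the entry $1$ or $-1$ according to the slope along which these points approach it.

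The points of an $M$-gridded permutation can be listed so that every column and row is read in its direction. Otherwise there would be a cyclic sequence of points, each preceding the next in some column or row. A shortest such sequence uses no column or row twice, so it gives either a cycle in $G(M)$ or two misordered points in one cell. Now choose the points in the listed order, each nearer its gaps than all the earlier ones.

For (c), suppose $z$ has $k$ neighbours. Choose one point near each of the $k$ edges, all on the same side of $z$. We can do this in any order of distance from $z$, and so obtain every permutation of length $k$.
\end{proof}

\subsection{Frames}

Let $H$ be a finite connected bipartite graph. A \emph{frame} for $H$ consists of disjoint intervals $I_v$, one for each vertex, with adjacent vertices on different axes. These intervals are its \emph{lines}, and the rectangles corresponding to edges of $H$ are its \emph{cells}. A \emph{subframe} is obtained by shrinking the lines. A \emph{copy} of $H$ in the frame is a choice of gaps $P_v\in I_v$ such that $P_vP_w$ is an edge of $\Gamma$ whenever $vw$ is an edge of $H$.

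A \emph{family} is a nonempty set of pairwise disjoint copies in a frame, called its \emph{members}, such that every subframe containing one member contains another.

Suppose the lines are directed, and that $Q_1,\dots,Q_m$ are finite sets of points in the cells. Their \emph{concatenation} $Q_1+\dots+Q_m$ is the arrangement in which each $Q_i$ keeps its cells and its internal order, and $Q_i$ precedes $Q_j$ in every line whenever $i<j$.

The next proposition is our only use of the Catalan classes in the structural arguments.

\begin{proposition}\label{regular}
Suppose we are given a family in a limit of a Catalan-free class, and an integer $k\ge1$. There is a subframe containing a member whose lines can be directed so that:
\begin{enumerate}
\item[(i)] the members it contains occur in the same order in every line;
\item[(ii)] no point in one of its cells precedes a member in one line and follows that member in the other;
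\item[(iii)] every concatenation of sets of at most $k$ points from its cells can be drawn in every smaller subframe that contains a member.
\end{enumerate}
\end{proposition}

We call such a subframe \emph{regular}.

\begin{proof}
A \emph{configuration} consists of at most $k$ points in the cells together with at most two members. Its \emph{type} records the cells of the points and the order in each line. There are finitely many types. Among the subframes containing a member, choose one in which the fewest types occur, and work inside it. Every type that occurs there occurs in every smaller subframe containing a member.

Fix a cell. Suppose that the edges of two members form an increasing pair in this cell, and that those of two members form a decreasing pair. Then every subframe containing a member has pairs of both kinds. Such a subframe also has a point in this cell. By taking small subframes around the two members of a pair, we see inductively that every separable permutation can be drawn in this cell of every such subframe. This is impossible, as the Catalan classes consist of separable permutations. So the members are monotone in each cell. Since $H$ is connected, the lines can be directed to satisfy (i).

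Suppose that (ii) fails, and view the offending cell with the line in which the point comes first drawn horizontally and both directions increasing. Every subframe containing a member then has a point above and to the left of some member, and hence of a small subframe around that member. It also has two members, which can be put in subframes that follow one another. Thus if $\alpha$ and $\beta$ can be drawn in this cell of every subframe containing a member, so can $(1\ominus\alpha)\oplus\beta$. Starting from the empty permutation, this operation generates $\Av(231)$. Undoing the change of view, we have found a Catalan class, a contradiction.

For (iii), take $m$ members, put them in subframes that follow one another, and draw $Q_i$ in the $i$th.
\end{proof}

\section{Classes of bounded path-width}

\subsection{The characterisation}

In this subsection $\C$ is Catalan-free and does not have long paths. By Proposition~\ref{draw} there is a number $L$ such that, in every limit of $\C$, each component of $\Gamma$ has at most $L$ vertices.

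Let $Y$ be the set of components, with the quotient topology from the set of gaps. Lying in the same component is a closed relation, because $\Gamma$ is closed and its components are bounded. Hence $Y$ is compact and metrisable. The components contained in a given finite union of intervals form an open set. If $Q_n\to Q$ in $Y$, then every limit of gaps of the $Q_n$ lies in $Q$.

\begin{proposition}\label{disconnected}
The space $Y$ is totally disconnected.
\end{proposition}

\begin{proof}
Suppose that $Y'\subseteq Y$ is compact and connected and has more than one element. Every element of $Y'$ is a copy of some graph $H$ in some frame, and there are countably many choices of $H$ and the frame. By the Baire category theorem, for one such choice the copies are dense in a nonempty open subset $O$ of $Y'$. Take these copies in $O$ as members. Convergence of members to a member in $Y$ implies convergence in every line, and $Y'$ has no isolated points, so we have a family.

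Choose a regular subframe and a member $P$ in it. As $P$ is a whole component, $(*)$ gives a smaller subframe around $P$ such that every edge with an end in it lies in a cell of the regular subframe. Let $O'$ consist of the components in $O$ that are contained in the smaller subframe. This is a nonempty open subset of $Y'$.

We claim that every $Q\in O'$ has exactly one gap in each line. If $Q$ is not a member, it is the limit of a monotone sequence of members $Q_n\in O'$, say an increasing one. In each line $I_v$ these converge to a gap $z_v$ of $Q$. Consider an edge at $z_v$, lying in the cell with lines $I_v$ and $I_w$. By Proposition~\ref{draw}(a) it is a limit of points that precede $z_v$. In $I_v$, each of these points precedes some $Q_n$, and each $Q_n$ precedes all but finitely many of them. By Proposition~\ref{regular}(ii) the same is true in $I_w$, so the edge is $z_vz_w$. Thus the gaps $z_v$ make up all of $Q$, as claimed.

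Sending $Q$ to its gap in a fixed line is therefore a continuous injection from $O'$ into a totally disconnected space. But every nonempty open subset of a compact connected metric space with more than one point contains a connected set with more than one point.
\end{proof}

For a set $X$ of points, let $\delta(X)$ be the number of pairs of consecutive coordinates of which exactly one belongs to a point of $X$.

\begin{proposition}\label{separate}
For every $c$ there is a $K$ with the following property. Let $\pi\in\C$, and let $J_0\subseteq\dots\subseteq J_L$ be unions of at most $c$ intervals such that every point with one coordinate in $J_i$ has both in $J_{i+1}$. Then there is a set $X$ of points with $\delta(X)\le K$ whose set of coordinates contains $J_0$ and is contained in $J_L$.
\end{proposition}

\begin{proof}
Otherwise, take a counterexample for each $K$, and a limit of these containing the ends of the intervals. An edge of $\Gamma$ with one end in $J_i$ has its other end in $J_{i+1}$. So the components meeting $J_1$ and the components meeting the complement of $J_L$ form disjoint closed subsets of $Y$. By Proposition~\ref{disconnected}, a set that is both open and closed separates them.

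Hence there is a finite union of intervals $J$, with $J_1\subseteq J\subseteq J_L$, such that no edge has exactly one end in $J$. By compactness only finitely many points have exactly one coordinate in $J$. The existence of such a $J$, with these numbers of intervals and of exceptional points, is a first-order statement. It therefore holds in almost all of the counterexamples. Taking $X$ to be the set of points with both coordinates in $J$ then bounds $\delta(X)$ independently of $K$, a contradiction.
\end{proof}

A set with $\delta(X)\le K$ is described by the ends of boundedly many intervals. Thus Proposition~\ref{separate} is itself first-order, and holds in every limit of $\C$.

\begin{theorem}\label{width}
A Catalan-free class that does not have long paths has bounded path-width.
\end{theorem}

\begin{proof}
Suppose not. Robertson and Seymour~\cite{rs} proved that graphs excluding a fixed tree as a minor have bounded path-width. So for each $n$ some $\pi_n\in\C$ has the complete binary tree of height $n$ as a minor of its adjacency graph. Choose one point in the branch set of each node, and let $W_n$ consist of the $2^n$ points chosen for the leaves.

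Let $X$ be a set of points of $\pi_n$ with $\delta(X)\le K$, and colour a node black if its chosen point lies in $X$. At most $3K$ edges of the tree join nodes of different colours. The proportion of $W_n$ lying in $X$ is therefore a sum of $3K+1$ terms, each of the form $0$ or $\pm2^{-j}$. The set $D_K$ of all such sums is countable and compact. We shall contradict this by finding too many proportions.

Take a limit of the $\pi_n$ which contains, for every $j$, points dividing $W_n$ horizontally into $2^j$ equal parts. The limiting proportions of $W_n$ in horizontal intervals define a probability measure $\mu$ without atoms. Its support $Z$ is a perfect set of gaps. If $X$ is a definable set of points with $\delta(X)\le K$, the measure $\mu(X)$ of its horizontal coordinates lies in $D_K$.

Each gap in $Z$ is the vertex $v$ of a component which is a copy of some $H$ in some frame. By the Baire category theorem, a single choice of $H$, $v$, and the frame serves a dense subset of a nonempty open subset of $Z$. Take the corresponding components as members. If members converge to a member in $I_v$, they do so in every line, so we have a family. Choose a regular subframe. By $(*)$ there is a smaller subframe, around one of its members, such that every point with a coordinate in it lies in a cell of the regular subframe. From now on we use only the members in the smaller subframe.

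For such a member $Q$, let $t(Q)$ be the measure of the part of $I_v$ preceding it. The values of $t$ are dense in some interval $(t_0-\varepsilon,t_0+\varepsilon)$. Given $0<a<b<\varepsilon$, choose members
\[
Q_{-2L-2}<\dots<Q_{-1}<Q_1<\dots<Q_{2L+2}
\]
with $t(Q_{-j})\in(t_0-b,t_0-a)$ and $t(Q_j)\in(t_0+a,t_0+b)$ for $j>0$. For $0\le i\le L$, let $J_i$ consist of one interval in each line, starting between $Q_{-2i-2}$ and $Q_{-2i-1}$ and ending between $Q_{2i+1}$ and $Q_{2i+2}$. By Proposition~\ref{regular}(ii), every point with one coordinate in $J_i$ has both in $J_{i+1}$. Proposition~\ref{separate} gives a set $X(a,b)$ with $\delta\le K$, where $K$ depends only on the number of lines.

If $b<a'$ then $X(a,b)\subseteq X(a',b')$, and the difference has measure at least $a'-b$. Now let $(a,b)$ run through the bounded complementary intervals of a Cantor set in $(0,\varepsilon)$. The numbers $\mu(X(a,b))$ form an infinite densely ordered subset of $D_K$. Such a set has uncountable closure, a contradiction.
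\end{proof}

\subsection{The enumeration}

To count a class we need one canonical decomposition of each of its members. We use two results about MSO transductions; see~\cite{ce} for the definitions and for the closure properties used below.
\begin{itemize}
\item Boja\'nczyk and Pilipczuk~\cite{bp}: for every $w$ there is an MSO transduction whose outputs are tree decompositions of the input graph, of width bounded in terms of $w$, and which has at least one output on every graph of tree-width at most $w$.
\item Blumensath and Courcelle~\cite{bc}: no MSO transduction produces all binary trees from a class of graphs of bounded path-width.
\end{itemize}

\begin{theorem}\label{rational}
Every MSO-definable set of permutations of bounded path-width has a rational generating function.
\end{theorem}

\begin{proof}
Apply the transduction of~\cite{bp} to the adjacency graph of a nonempty permutation $\pi$ in the set. To make the output unique, use the lexicographically least parameters that give an output; these are definable from the horizontal order.

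Assign each point to the highest bag containing it. At each node consider the following sets: the singletons assigned to the node and, for each child, the set of points assigned to its subtree. Discard the empty ones, order the rest by their leftmost points, and form the union of every initial segment. Every edge of the adjacency graph leaving one of these sets or unions has an end in the bag of the node, so $\delta$ is bounded on them. Together they form a binary tree of sets, whose root is the set of all points and whose leaves are the singletons. Membership in this tree is expressed by a fixed MSO formula $\varphi(X)$.

Order the two children of each node by their leftmost points. Label the node with the way in which the maximal intervals of its children interleave and merge on each axis. This gives a tree $T(\pi)$ over a finite alphabet, which has $|\pi|$ leaves and determines $\pi$.

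On a consistently labelled tree, the horizontal and vertical orders of the leaves are MSO-definable. We can therefore say in MSO logic that the permutation described by the tree lies in our set, that the sets satisfying $\varphi$ are exactly the leaf sets of the nodes, and that the order of children and the labels are correct. Hence the trees $T(\pi)$ form a regular tree language.

These trees do not contain subdivisions of arbitrarily large complete binary trees. Indeed, $T(\pi)$ is obtained from the adjacency graph of $\pi$ by an MSO transduction, each internal node being represented by the leftmost point of its second child. A further transduction extracts subdivided subtrees, so we would otherwise contradict~\cite{bc}.

Take a deterministic bottom-up automaton for the language, and discard the states that occur in no accepting run. Let $f_q$ count by leaves the trees that evaluate to the state $q$. Then $f_q$ is a multiple of $x$ plus a sum of products $f_{q'}f_{q''}$, one for each transition from $(q',q'')$ to $q$. Write $q'\preceq q$ if a tree in state $q$ can have a subtree in state $q'$. No transition has both $q\preceq q'$ and $q\preceq q''$, since repeated substitution would then produce arbitrarily large subdivided binary trees. The equations for each equivalence class of $\preceq$ are therefore linear in its own unknowns. Their coefficients are rational by induction and have no constant term, so every $f_q$ is rational.
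\end{proof}

Suppose that $G(M)$ is a path with $\ell$ edges. Put $m$ points $q_{i,1},\dots,q_{i,m}$ in the $i$th cell, so that the column or row shared by cells $i$ and $i+1$ reads
\[
q_{i,1},\ q_{i+1,1},\ q_{i,2},\ q_{i+1,2},\ \dots
\]
in one direction or the other. We call the result an \emph{$\ell\times m$ alternation}.

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Theorem~\ref{width} shows that (a) implies (b), and Theorem~\ref{rational} shows that (b) implies (c) for finitely based classes.

A Catalan class is MSO-definable and is not rational, so by Theorem~\ref{rational} it has unbounded path-width. Thus a class containing one satisfies neither (b) nor (c).

Finally suppose that $\C$ has long paths, so that it contains an $\ell\times m$ alternation for all $\ell,m\ge2$. The edges $q_{i,j}q_{i+1,j}$ and $q_{i+1,j}q_{i,j+1}$ of their adjacency graphs contain arbitrarily large square grids, so (b) fails. Consider the statement that there are two relations, each pairing points at distance at most $2$ in the adjacency graph, which are the successor relations of a rectangular array on all the points with both sides at least $2$. This is expressible in MSO logic, since a relation of this kind can be coded by boundedly many sets. The members of $\C$ satisfying it have exactly the composite lengths. By the Skolem--Mahler--Lech theorem, the zero coefficients of a rational series form an eventually periodic set, so (c) fails.
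\end{proof}

\section{The strongly rational classes}

It remains to show that a finitely based, pwo, Catalan-free class does not have long paths. We shall find an infinite path in $\Gamma$, show that it keeps returning to the same places, and use the finite basis to close part of it into a cycle.

\subsection{Coils}

Fix finitely many disjoint directed intervals, which we again call lines. A \emph{coil} is a sequence of points $q_1,\dots,q_n$ with coordinates in these lines, each having one coordinate designated its \emph{entry} and the other its \emph{exit}, such that:
\begin{itemize}
\item the entry of $q_{i+1}$ precedes the exit of $q_i$ in a common line;
\item all other pairs of coordinates in a common line are ordered by their indices.
\end{itemize}
The name comes from Bevan, Brignall, and Ru\v{s}kuc~\cite{bbr}, who study coils that run around a cycle of a grid class. To \emph{double} $q_i$ is to replace it by two points, both of index $i$, each related to the other points as $q_i$ was. In a coil with some points doubled, if a point of index $i$ precedes a point of index $j$ in some line then $i\le j+1$.

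\begin{proposition}\label{coils}
Suppose that $\C$ contains arbitrarily long coils in a fixed set of lines, with every point doubled. Then $\C$ is not pwo.
\end{proposition}

\begin{proof}
Let there be $c$ lines, and call a pair of lines on different axes a cell. Choose a minimal set of cells that supports arbitrarily long coils of the given kind, and use only coils in these cells. By minimality there is a $g$ such that any $g$ consecutive points use every one of the cells.

Put $m=(c+1)(2g+12)+2c$. Let $A_j\in\C$ be a coil in which exactly $m$ points are doubled, at indices $L_j$ apart, where $L_1=g+2$ and $L_{j+1}=|A_j|+4$. We claim that the $A_j$ form an antichain.

Suppose that $A_i$ embeds in $A_j$, where $i<j$. The lines of $A_j$ have fewer than $c$ boundaries between them, and each boundary cuts the image of at most one line of $A_i$. Deleting two indices for each cut leaves at most $c+1$ stretches of $A_i$, on each of which every line is mapped into a single line. One stretch, say $q_a,\dots,q_b$, includes at least $2g+12$ doubled indices. Write $t(q)$ for the index of the image of $q$.

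On this stretch each line is mapped either with or against the direction of its target. Suppose the two lines of some cell behave differently. Any two points in that cell whose indices differ by at least $2$ then have values of $t$ differing by at most $1$. There are at least five such points, but two consecutive indices of $A_j$ carry at most four points. So all the lines behave in the same way. Replacing $t$ by $-t$ if necessary, we have $t(q)\le t(q')+1$ whenever $q$ precedes $q'$ in a line. In particular,
\[
t(q_{r+1})\le t(q_r)+1\qquad(a\le r<b).
\]

Consider the points with indices in $[a+g+1,b-g-1]$. Each follows one of the first $g$ points of the stretch in its cell, and precedes one of the last $g$. Their values of $t$ therefore lie among $b-a+3$ consecutive integers. At most one of the corresponding indices of $A_j$ is doubled, so there is room for at most $b-a+4$ points. But we have $b-a-2g-1$ indices, at least $2g+10$ of them doubled, which is too many.
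\end{proof}

A \emph{ray} is a one-way infinite path in $\Gamma$. Its \emph{limit set} is the set of accumulation points of its edges, which is a nonempty closed subgraph.

\begin{proposition}\label{rays}
In a limit of a pwo class, every component of the limit set of a ray is infinite.
\end{proposition}

\begin{proof}
Suppose that the limit set of the ray $\gamma$ has a finite component with vertex set $Z$. After discarding an initial segment we may assume that $\gamma$ avoids $Z$. Let $J_0$ be a union of disjoint intervals, one around each gap of $Z$, which misses the first vertex of $\gamma$. Given $J_i$, we can shrink its intervals to form $J_{i+1}$ so that every edge of $\gamma$ with one end in $J_{i+1}$ has both ends in $J_i$; otherwise the limit set would have an edge leaving $Z$. The ray enters every $J_i$.

Divide each interval of $J_0$ at its gap from $Z$ into two lines, both directed towards that gap. For each $n$, some finite subpath $\gamma'$ of $\gamma$ lies in $J_0$, starts outside $J_1$, and ends in $J_{n+1}$. Consider sequences of edges $g_1,\dots,g_m$ of $\gamma'$, with ends designated as entries $a_i$ and exits $b_i$, such that $a_1\notin J_1$, $b_m\in J_{n+1}$, and $a_{i+1}$ equals or precedes $b_i$ in a common line. The path $\gamma'$ is one such sequence, and all of them have $m\ge n$.

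Take a shortest one. If $i<j$ and $b_i$ lies in the same line as $a_{j+1}$, then $b_i$ strictly precedes $a_{j+1}$, since otherwise $g_{i+1},\dots,g_j$ could be omitted. So the pairs $\{a_{i+1},b_i\}$ occur in order in each line, and the edges $g_2,\dots,g_{m-1}$ are distinct. Apply Proposition~\ref{draw}(b) to $\gamma'$ to draw two points near each of these edges. When $a_{i+1}=b_i$, put the points of $g_{i+1}$ before those of $g_i$. The result is a doubled coil of length $m-2$, contrary to Proposition~\ref{coils}.
\end{proof}

\subsection{Closing a path}

\begin{theorem}\label{closing}
A finitely based class that is pwo and Catalan-free does not have long paths.
\end{theorem}

\begin{proof}
Suppose that $\C$ is a counterexample whose basis elements have length at most $k$. Take a limit of $n\times n$ alternations in $\C$ which contains all the points $q_{i,j}$, and the ends of their columns and rows. As $j\to\infty$ the points $q_{i,j}$ converge to an edge of $\Gamma$, and these edges form a ray.

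\medskip\noindent\emph{A minimal subgraph.} By Proposition~\ref{rays} there is a nonempty closed subgraph all of whose components are infinite. Since $\Gamma$ is compact and locally finite, this property passes to the intersection of a chain. So there is a minimal such subgraph $\Omega$. By Proposition~\ref{rays} again, the limit set of every ray in $\Omega$ is $\Omega$ itself. Thus $\Omega$ is perfect, and every ray in $\Omega$ has infinitely many edges in each nonempty open subset of $\Omega$.

The \emph{ball} around an edge $e$ consists of the edges of $\Omega$ that have an end within distance $k$, in $\Omega$, of an end of $e$. By the Baire category theorem there are a graph $H$, a \emph{central} edge $uv$ of $H$, and a frame, such that the edges whose balls are copies of $H$ in this frame are dense in a nonempty open set $N_0\subseteq\Omega$. We may take $N_0$ to lie in the central cell. Each gap lies in only finitely many balls, so we can choose countably many of these balls, pairwise disjoint, whose central edges are still dense in $N_0$. Take them as members.

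If the central edges of members converge to an edge $e$, then every limit of those members is a copy of $H$ in the frame which lies in the ball around $e$. When $e$ is the central edge of a member, this copy must be that member. So we have a family, and members with nearby central edges are near in every line.

The edge $uv$ lies on no cycle of $H$. Otherwise, taking limits of members, every edge of $N_0$ would lie on a cycle of $\Omega$ whose other edges are in other cells. Deleting $N_0$ would then leave every component infinite, contrary to minimality. Write $H_u$ and $H_v$ for the two components of $H-uv$.

\medskip\noindent\emph{Positions.} Choose a regular subframe for this value of $k$, and keep only the members in it. Call a line \emph{inner} if its vertex is within distance $k$ of $u$ or $v$. Using $(*)$, choose a smaller subframe around a member so that:
\begin{itemize}
\item every edge of $\Omega$ with an end in one of its inner lines lies in a cell of the regular subframe;
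\item the central edges of members are dense among the edges of $\Omega$ in its central cell.
\end{itemize}
In it choose two members with a third between them. Let $F$ consist of the parts of the lines strictly between these two, and let $N$ be the set of edges of $\Omega$ in the central cell of $F$. This is a nonempty open subset of $\Omega$.

The \emph{position} of a coordinate or gap in the regular subframe is the set of members preceding it. Positions are linearly ordered by inclusion. By Proposition~\ref{regular}(ii), the two coordinates of a point in a cell have the same position. So do the two ends of an edge in a cell, provided that neither belongs to a member.

Call an edge of $N$ \emph{two-sided} if it is a limit both of earlier and of later members. Only countably many edges of $N$ touch a member. Any other edge that is not two-sided is the upper or lower limit of the members in some rectangle, so there are only countably many of these too. Now $\Omega$ is uncountable and its components are countable. Hence some component touches no member and meets $N$ only in two-sided edges. Choose a ray $\gamma$ in this component.

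Distinct edges of $\gamma$ in $N$ have distinct positions, and so have no end in common. A point near such an edge $e$ is separated from $e$ by a member. It follows that the point has a different position from $e$, and that it lies on the same side of $e$ in both central lines. Thus in Proposition~\ref{draw}(b) the entry for $e$ is always the slope $s\in\{1,-1\}$ of the members in the central cell.

\medskip\noindent\emph{The cycle.} The edges of $N$ cut $\gamma$ into subpaths. Call the subpath between two successive edges of $N$ an \emph{excursion}, and these two edges its \emph{borders}. If some excursion has one end in $I_u$ and the other in $I_v$, select it. If not, excursions with both ends in $I_u$ alternate with excursions with both ends in $I_v$. In that case select one of each kind, with four distinct borders.

The selected excursions have equally many ends in $I_u$ and in $I_v$. Join these ends, in order, by one or two \emph{new} edges. An excursion has at least one edge and has no edge in $N$, so the result is a cycle of length at least $4$. Let $M$ be the matrix of this cycle, with columns and rows ordered as on the axes. A new edge has entry $s$. Any other edge has the entry given by Proposition~\ref{draw}(b) for its excursion extended by its borders.

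We claim that $\Grid(M)\subseteq\C$. This contradicts the theorem of Murphy and Vatter, and so will finish the proof. It suffices to draw in $\Pi$ each $M$-gridded permutation $\sigma$ with at most $k$ points.

Let $p_1,\dots,p_m$ be the points of $\sigma$ in new cells, and call its other points \emph{old}. The $p_i$ occur in the same order in $I_u$ and in $I_v$, and we number them in this order. Replace each $p_i$ by two points. The point $p_i^u$ takes over the coordinate of $p_i$ in $I_u$ and lies in the border at that gap. The point $p_i^v$ does the same in $I_v$. We now have a permutation gridded on one path, or on two disjoint paths, and can draw it by Proposition~\ref{draw}(b).

We choose the points so near their edges that each coordinate lies in a line of $F$, or of the regular subframe, exactly when its gap does. We also give each $p_i^u$ and $p_i^v$ a position shared by no other chosen point in a cell. To achieve this, choose it at a position different from those of the earlier points and of all the edges involved, and choose the later points near enough to their edges.

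An old point with a coordinate in an inner line of $F$ lies in a cell of $F$. Start with the two central lines of $F$, and repeatedly add the other line of any old point that has a coordinate in a line already chosen. There are at most $k$ old points, so only inner lines are ever chosen. Let $R$ be the final set of lines. No old point lies in the central cell, so the old points in the lines of $R$ fall into two sets $O_u$ and $O_v$, lying in the cells of $H_u$ and of $H_v$.

Sorting by position shows that $O_u$ together with the $p_i^u$, and $O_v$ together with the $p_i^v$, are concatenations
\[
Q_0+p_1^u+Q_1+\dots+p_m^u+Q_m
\quad\text{and}\quad
Q_0'+p_1^v+Q_1'+\dots+p_m^v+Q_m'.
\]
By Proposition~\ref{regular}(iii), we can draw inside $F$ the concatenation
\[
Q_0+Q_0'+p_1+Q_1+Q_1'+\dots+p_m+Q_m+Q_m',
\]
where each $p_i$ is a single point in the central cell. Since $H_u$ and $H_v$ have no line in common, this drawing orders the coordinates in every line of $R$ as $\sigma$ does. It uses no other lines, and the remaining old points have no coordinates in the lines of $R$. Together with those points it is a drawing of $\sigma$.
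\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two conditions are necessary by the observations in the introduction. Conversely, let $\C$ be finitely based, pwo, and Catalan-free. By Theorems~\ref{closing} and~\ref{width} it has bounded path-width. The basis of any subclass consists of basis elements of $\C$ together with an antichain in $\C$, and so is finite. Theorem~\ref{rational} therefore applies to every subclass.
\end{proof}

\section{Concluding remarks}

\noindent{\bf Griddable classes.} It is easy to tell whether $\Av(B)$ is Catalan-free: for each of $132$, $213$, $231$, and $312$, some element of $B$ must avoid it. Every Catalan class contains all monotone permutations. It also contains either all direct sums of $21$ or all skew sums of $12$, and so lies in no grid class~\cite{hv}. This gives the following.

\begin{corollary}
Let $\C$ be a finitely based class that lies in a grid class or avoids a monotone permutation. Then $\C$ is strongly rational if and only if it is pwo.
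\end{corollary}

\noindent{\bf Finite bases.} The finite basis cannot be dropped from Theorem~\ref{main}. Brignall and Vatter~\cite{bv} construct pwo subclasses of $\Av(1432,4123)$ with uncountably many different generating functions, and this class is Catalan-free.

\bigskip\noindent{\bf Tree-width.} Classes with long paths have unbounded tree-width~\cite{jop}. Theorem~\ref{dichotomy} supplies a converse for Catalan-free classes. For these, bounded tree-width, bounded path-width, and the absence of long paths are all equivalent.

\bigskip\noindent{\bf Finitely based subclasses.} Our proofs use compactness, and give no explicit bound on the path-width. They also leave open whether the logic in Theorem~\ref{dichotomy}(c) is needed, since the irrational set that we found in a class with long paths is not a subclass.

\begin{conjecture}
Every finitely based class with long paths has a finitely based subclass whose generating function is not rational.
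\end{conjecture}

\end{document}
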